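# Nef divisors in higher codimension on the moduli space of stable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriwaki described by linear inequalities the divisors on $\bar M_g$ that are nef over the locus of curves with at most one node. We allow $t$ nodes, of which at most $s\ge1$ are separating. For $s=1$ we give necessary and sufficient linear inequalities for every $t\ge 2$ and every $g\ge3$. For $t\ge4$ and arbitrary $s$ the answer is explicit apart from a nefness condition on $\bar M_{0,s}$. In the three remaining cases we show that, in general, no finite system of linear inequalities exists. Modulo the Hodge class, the cone for two nodes is determined, up to closure, by the nef cones of self-products of curves.

**Contents.** Introduction · 1. Notation and preliminaries · 2. Test families · 3. Slope inequalities on $\bar M_{h,P}$ · 4. The proof of the main result · 5. The three remaining cones

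## Introduction

We work over an algebraically closed field of characteristic zero. Divisor classes have rational coefficients, and $g\ge3$. A class $D$ is *nef over* an open set $U$ if $D\cdot C\ge0$ for every complete irreducible curve $C$ meeting $U$.

For $s\le t$, let $\bar M_g^{[t,s]}$ be the open set of stable curves with at most $t$ nodes, at most $s$ of them separating. Let $N_{t,s}$ be the cone of classes on $\bar M_g$ that are nef over it, and put $N_t=N_{t,t}$.

Moriwaki computed $N_0$ in [M1] and $N_1$ in [M2, Theorem B]. Both cones are polyhedral. He asked for a description of the whole tower
$$N_0\supseteq N_1\supseteq N_2\supseteq\cdots\supseteq \operatorname{Nef}(\bar M_g)$$
[M2, Problem A]. At the other end, Gibney, Keel and Morrison [GKM] reduced nefness to genus zero. Call a class *F-nef* if it is non-negative on all one-dimensional strata. The F-conjecture, that F-nef classes are nef, holds on $\bar M_{0,n}$ for $n\le8$ [KM], [FM], and fails for large $n$ according to Alexeev [Al]. We know of no earlier description of the levels $t=2,3$.

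Write
$$D=a\lambda-b\,\delta_{irr}-\sum_{i=1}^{[g/2]}b_i\delta_i,\qquad b_{g-i}=b_i,\qquad b_0=b_g=0,$$
and consider the following conditions, where $i,j\ge1$.

- **(I1)** $a\ge 12b-b_1$, and $b_i\ge0$ for all $i$.
- **(I2)** $(i+1)b_i\le 4ib$ for $i\le g-1$.
- **(I3)** $(i+1)b_j\le 4ib+b_{i+j}$ and $(2i+1)b_j+b_i\le 8ib+b_{i+j}$ for $i+j\le g$.
- **(I4)** $b_i\le 2b$ for all $i$.
- **(S)** $b_{i+j}\le b_i+b_j$ for $i+j\le g-1$.

A *flag map* $\bar M_{0,r}\to\bar M_g$ attaches a fixed one-pointed curve of positive genus at each marked point. Our main result extends Moriwaki's theorem to any number of nodes.

**Theorem A** (cf. §4).

1. *$D\in N_{2,1}$ if and only if* (I1) *and* (I2) *hold.*
2. *$D\in N_{3,1}$ if and only if* (I1) *and* (I3) *hold. If $D$ satisfies* (S), *these conditions are also equivalent to $D\in N_3$.*
3. *For $t\ge4$, $D\in N_{t,1}$ if and only if* (I1) *and* (I4) *hold.*
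4. *For $t\ge4$ and $2\le s\le t$, $D\in N_{t,s}$ if and only if* (I1), (I4), (S) *hold and the pull-back of $D$ under every flag map with $r\le s$ is nef.*

Parts (3) and (4) follow from the method of [GKM, Theorem 0.6] by keeping track of nodes. The new difficulty lies in (1) and (2), where $b_i$ may exceed $2b$.

There remain the cones $N_2\supseteq N_{3,2}\supseteq N_3$. For a smooth curve $C$ of genus $h\ge1$, let $K_1,K_2$ be the pull-backs of $K_C$ to $C\times C$, and let $\Delta$ be the diagonal. Let $\mathcal K_h$ be the set of $(x,y,z)\in\mathbb R_{\ge0}^3$ such that, for every $C$, the class
$$L(x,y,z)=xK_1+yK_2-(z-x-y)\Delta$$
is non-negative on all irreducible curves other than $\Delta$. This closed convex cone contains all triples with $z\le x+y$. When $z>x+y$, put
$$c=z-x-y,\qquad u=\frac{(2h-2)x}{c}-1,\qquad v=\frac{(2h-2)y}{c}-1. \tag{0.1}$$

**Theorem B** (cf. §5.1). *Let $(i,j,h)$ run over the triples of positive integers with sum $g$.*

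1. *The closure of the image of $N_2$ under the projection forgetting $a$ is the set of all $(b,b_1,\dots,b_{[g/2]})$ satisfying* (I2) *and $(b_i,b_j,b_h)\in\mathcal K_h$.*
2. *If $D\in N_2$, then every $(b_i,b_j,b_h)$ with $b_h>b_i+b_j$ has $u>0$ and $uv\ge h$. Conversely, $D\in N_2$ if* (I1) *and* (I2) *hold, $a\ge5\max_n b_n$, and every such triple has $u>0$ and $uv\ge h^2$.*
3. *For $g\le5$, $D\in N_2$ if and only if* (I1), (I2) *and $(h+1)b_h\le 2h(b_i+b_j)$ hold.*

The non-linear conditions cannot be avoided.

**Theorem C** (cf. §5.2).

1. *If $g\ge6$ is composite, no polyhedral cone lies between $N_{3,2}$ and $N_2$. In particular, neither is polyhedral.*
2. *If $g\ge10$, then $N_3$ is not polyhedral.*

Thus the tower begins with two polyhedral cones and, in general, continues with two non-polyhedral ones. It then becomes polyhedral again.

**Corollary D** (cf. §4).

1. *Let $t\ge4$. Then $N_t$ is the F-nef cone in every genus if and only if the F-conjecture holds on $\bar M_{0,t}$. In particular, $N_4=\dots=N_8$ is the F-nef cone.*
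2. *Let $t\le\min\{2g,3g-4\}$. If $D$ is non-negative on every irreducible curve whose general member has exactly $t$ nodes, then $D\in N_t$.*

Part (2) answers [M2, Question F] for unpointed curves in this range.

We do not obtain a closed formula for all of $N_2$ or $N_3$. By Theorem B(1), a formula for $N_2$ involves the cones $\mathcal K_h$. Their determination is a problem of Nagata type (see [FuM]), and to our knowledge it is open for every $h\ge2$. We also leave open whether $N_2$ is polyhedral for primes $g\ge7$.

The proofs combine Moriwaki's inequality [M1] with the Néron–Tate classes of divisors $\sum d_p\,p-kK$. Special cases of these classes are the $\theta_L$ of [M2], and the general formula is due to Hain [Ha]. The mechanism behind Theorem C(1) is the one by which Rabindranath [Ra], following Vojta [Vo], showed that the nef cone of $C\times C$ is not polyhedral. Theorem C(2) comes from the round nef cone of the square of an elliptic curve; compare [CC].

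## 1. Notation and preliminaries

### 1.1. Divisor classes

Let $P$ be a finite set with $2h-2+|P|>0$. We write $A\succeq0$ if a class $A$ on $\bar M_{h,P}$ is nef over $M_{h,P}$. Boundary classes are $\succeq0$.

Let $f(l,I)$ be a function of $0\le l\le h$ and $I\subseteq P$, with $f(l,I)=f(h-l,I^c)$ and $f(0,\emptyset)=0$. Put
$$\delta(f)=\sum f(l,I)\,\delta_{l,I}.$$
The sum is over unordered pairs $\{(l,I),(h-l,I^c)\}$, with the conventions $\delta_{0,\{p\}}=-\psi_p$ and $\delta_{0,\emptyset}=0$. We abbreviate $f(0,I)$ to $f(I)$ and $f(\{p\})$ to $f(p)$. For $h\le1$ the values $f(I)$ determine $f$.

Let $\chi_p(I)$ be $1$ if $p\in I$ and $0$ otherwise. The standard relations [AC] read
$$\lambda=\delta_{irr}=0,\qquad \delta\big((\chi_p-\chi_{p'})^2\big)=0\qquad(h=0), \tag{1.1}$$
$$\delta_{irr}=12\lambda,\qquad \delta(\chi_p)=-\lambda\qquad(h=1). \tag{1.2}$$

When the marked points move on a fixed smooth curve $C$ of genus $h\ge 1$, we have $\psi_p=K_p+\sum_{I\ni p,\,|I|\ge2}\delta_{0,I}$, where $K_p$ is the pull-back of $K_C$ by the point $p$. On such a family, $a\lambda-b\delta_{irr}-\delta(f)$ therefore restricts to
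$$\sum_p f(p)K_p+\sum_{|I|\ge2}\Big(\sum_{p\in I}f(p)-f(I)\Big)\delta_{0,I}. \tag{1.3}$$

### 1.2. The clutching maps

A *type* $\tau$ consists of $(h,P)$ as above, a partition of $P$ into *blocks* $B$, and integer weights $w(B)\ge\max\{1,|B|-1\}$ with $h+\sum w(B)=g$. A block is called

- a *tail* if $|B|=1$;
- a *loop* if $|B|=2$ and $w(B)=1$;
- a *pair* if $|B|=2$ and $w(B)\ge2$;
- a *triple* if $|B|=3$.

A *flag* is a type with $h=0$ all of whose blocks are tails.

Define $\bar M_{h,P}\to\bar M_g$ by identifying the two points of each loop and attaching to each other block $B$ a fixed connected stable $B$-pointed curve of genus $w(B)-|B|+1$. If the attached curves are smooth, the image of $M_{h,P}$ consists of curves with $t(\tau)=|P|-\#\{\text{loops}\}$ nodes, of which $s(\tau)=\#\{\text{tails}\}$ are separating.

By the clutching formulas ([AC], [M2, §1.5]), the pull-back of $D$ is
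$$D_\tau=a\lambda-b\delta_{irr}-\delta(f_\tau),\qquad f_\tau(l,I)=\begin{cases}b_{l+w(I)}&\text{if $I$ is a union of blocks},\\ b&\text{otherwise.}\end{cases}$$
Here $w(I)$ is the sum of the weights of the blocks in $I$.

**Lemma 1.1.** *$D\in N_{t,s}$ if and only if $D_\tau\succeq0$ for all types with $t(\tau)\le t$ and $s(\tau)\le s$.*

*Proof.* Necessity follows from the construction. Conversely, take an irreducible curve meeting $\bar M_g^{[t,s]}$, and let $\Gamma$ be the dual graph of its general member. A finite cover of the curve lifts to $\prod_\nu\bar M_{h_\nu,P_\nu}$, the product over the vertices of $\Gamma$, and meets the interior.

Each vertex $\nu$ defines a type $\tau_\nu$, whose blocks correspond to the connected components of the topological space $\Gamma\setminus\{\nu\}$. We have $t(\tau_\nu)\le t$ and $s(\tau_\nu)\le s$. The pull-back of $D$ to the product is $\sum_\nu \mathrm{pr}_\nu^*D_{\tau_\nu}$ (cf. [GKM, Lemma 1.1]). ∎

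## 2. Test families

**Proposition 2.1.** *Membership in $N_{1,1}$, $N_{2,1}$, $N_{3,1}$, $N_{4,1}$, $N_{4,2}$ implies* (I1), (I2), (I3), (I4), (S), *respectively.*

*Proof.* Take a type whose only block is a tail. If $h=1$, then $D_\tau=(a-12b+b_1)\lambda$. If $2\le h\le g-1$, moving the point on a fixed curve gives $(2h-2)b_h\ge0$. Since $b_1=b_{g-1}$, this proves (I1).

Next let $C$ be a double cover of $\mathbb P^1$ of genus $i\ge1$, with involution $\iota$. Take the type with $h=i$ and one block $\{1,2\}$. On the family $(\xi,\iota\xi)$, $\xi\in C$, the class (1.3) has degree
$$(4i-4)b+(2i+2)(2b-b_i)=8ib-(2i+2)b_i.$$
This proves (I2), which is also the case $i+j=g$ of both inequalities in (I3).

If $i+j<g$, give the block $\{1,2\}$ weight $j$ and add a tail $\{3\}$ of weight $g-i-j$. Consider the family $(\xi,\iota\xi,\xi_0)$ with $\xi_0$ fixed. The coefficients in (1.3) and the degrees of the boundary classes are as follows.

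| $I$ | $\{1,2\}$ | $\{1,3\}$ | $\{2,3\}$ | $\{1,2,3\}$ |
|---|---|---|---|---|
| coefficient | $2b-b_j$ | $b_{i+j}$ | $b_{i+j}$ | $2b+b_{i+j}-b_i$ |
| degree if $\iota\xi_0\ne\xi_0$ | $2i+2$ | $1$ | $1$ | $0$ |
|degree if $\iota\xi_0=\xi_0$ | $2i+1$ | $0$ | $0$ | $1$ |

For the last row, note that near $\xi_0$ the three points are $(\xi,-\xi,0)$ in a local coordinate. The $K_p$ contribute $(4i-4)b$. So the two degrees are
$$8ib-(2i+2)b_j+2b_{i+j}\qquad\text{and}\qquad 8ib-(2i+1)b_j+b_{i+j}-b_i,$$
which proves (I3).

Finally let $h=0$ and $|P|=4$. Two blocks of size two, of weights $i$ and $g-i$, give $\deg D_\tau=2b-b_i$. One block of size two and tails of weights $i,j$ give $\deg D_\tau=b_i+b_j-b_{i+j}$. ∎

Let $\tau(i,j;h)$ be the type of genus $h=g-i-j\ge1$ whose blocks are two tails, of weights $i$ and $j$.

**Lemma 2.2.** *If $D_{\tau(i,j;h)}\succeq0$, then $(b_i,b_j,b_h)\in\mathcal K_h$. If $(x,y,z)\in\mathcal K_h$ and $z>x+y$, then*
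$$h\ge2,\qquad u,v>0,\qquad uv\ge h,\qquad (h+1)z\le 2h(x+y).$$

*Proof.* The first assertion is (1.3). For the second, $L=L(x,y,z)$ is nef, since $L\cdot\Delta=(2h-2)z$. Its degrees on the two fibres are $cu$ and $cv$, and $L^2=2c^2(uv-h)$. Hence $u,v>0$ and $uv\ge h$, and $u>0$ excludes $h=1$. On the graph of a hyperelliptic involution, $L$ has degree $4h(x+y)-(2h+2)z$. ∎

## 3. Slope inequalities on $\bar M_{h,P}$

From now on $m$ stands for $h-l$. For $h\ge2$, Moriwaki's inequality [M1, Theorem B], pulled back from $\bar M_h$, states that
$$\mu_h=\lambda-\frac{h}{8h+4}\delta_{irr}-\delta\Big(\frac{lm}{2h+1}\Big)\succeq0. \tag{3.1}$$
The number $lm/(2l+2m+1)$ increases in both $l$ and $m$. Its values at $(1,1)$, $(1,2)$, $(2,2)$ are $1/5$, $2/7$, $4/9$.

For $d\in\mathbb Q^P$ put $d_I=\sum_{p\in I}d_p$. If $h\ge1$ and $k\in\mathbb Q$ satisfies $d_P=k(2h-2)$, put
$$f_{d,k}(l,I)=\big(d_I-k(2l-1)\big)^2-k^2.$$
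In particular $f_{d,k}(I)=d_I^2+2kd_I$. The following inequality is known (cf. [M2, Theorem 4.1], [Ha]), and we include its short proof.

**Proposition 3.1.** $\ \theta_{d,k}=-k^2(12\lambda-\delta_{irr})-\delta(f_{d,k})\succeq0$.

*Proof.* Take a generically smooth family of stable pointed curves over a smooth complete curve $Y$. Let $X\to Y$ be its minimal resolution, with sections $\Gamma_p$, and put $L_0=\sum d_p\Gamma_p-k\,\omega_{X/Y}$.

For each separating node $x$ of a fibre, choose one side $Z_x$, of type $(l,I)$ say. Put $\epsilon_x=L_0\cdot Z_x=d_I-k(2l-1)$. We have $Z_x^2=-1$, and $Z_x\cdot Z_y=0$ for $x\ne y$.

The class $L_0+\sum\epsilon_xZ_x$ has degree zero on a fibre. By the Hodge index theorem, its square $L_0^2+\sum\epsilon_x^2$ is at most zero. Adjunction and Noether's formula give
$$L_0^2=-\sum_p(d_p^2+2kd_p)\deg\psi_p+k^2\big(12\deg\lambda-\#\{\text{nodes}\}\big).$$
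Therefore $\deg\theta_{d,k}=-L_0^2-\sum\epsilon_x^2\ge0$. ∎

For $h\ge1$, let $Q_h$ be the cone of functions of $I\subseteq P$ generated by the $\chi_p$ and the $f_{d,k}(I)$. For $h\ge2$, the function $\chi_p$ is itself a positive multiple of $f_{d,k}(I)$, with $d$ a unit vector. The cone contains $d_I^2$ whenever $d_P=0$. It also contains the function $q_{pp'}$ with values
$$0,\quad \frac{h+1}{4h},\quad 1\qquad\text{for}\qquad |I\cap\{p,p'\}|=0,\ 1,\ 2.$$
Indeed, for $h\ge2$ take $d$ to be a sum of two unit vectors, while for $h=1$ we have $q_{pp'}=(\chi_p+\chi_{p'})/2$.

A *majorant* of a type $\tau$ is a function $q\in Q_h$, with a chosen expression in the generators, such that
$$q(p)=f_\tau(p)\ \text{ for all }p,\qquad q(I)\ge f_\tau(I)\ \text{ for all }I.$$
It is *adapted* if each vector $d$ in the expression is supported in one block or has $d_P=0$. If
$$f_\tau(I)\le\sum_{p\in I}f_\tau(p) \tag{3.2}$$
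for all $I$, and all $f_\tau(p)\ge0$, then $\sum f_\tau(p)\chi_p$ is an adapted majorant. We call it the *linear majorant*.

For $h\ge2$ and $q=\sum\gamma_\nu f_{d^\nu,k_\nu}$ with $\gamma_\nu\ge0$, put
$$e(l,I)=\sum_\nu\gamma_\nu\Big(f_{d^\nu,k_\nu}(l,I)+\frac{12k_\nu^2\,lm}{2h+1}\Big),\qquad \rho_l=\frac{l(2l+1)}{h(2h+1)}.$$
Since $f_{d,k}\ge-k^2$, we have $e(l,I)\ge0$ for $l,m\ge1$. Moreover
$$e(l,I)=\rho_m\,q(I)+\rho_l\,q(I^c)-\frac{4lm}{h(2h+1)}\sum_\nu\gamma_\nu\,d^\nu_I\,d^\nu_{I^c}. \tag{3.3}$$

To check this, take a single vector $d$. Both sides are quadratic forms in $(d_I,d_{I^c})$, so it suffices to compare them on three lines. If $d_{I^c}=0$, both equal $4k^2h(h-1)\rho_m$. The case $d_I=0$ is symmetric. If $d_P=0$, both equal $d_I^2$, because $1-\rho_l-\rho_m=4lm/(h(2h+1))$.

If $q$ is adapted and $I$ is a union of blocks, then $d^\nu_Id^\nu_{I^c}\le0$ for all $\nu$. Hence
$$e(l,I)\ge\rho_m\,q(I)+\rho_l\,q(I^c),\qquad q(P)\le q(I)+q(I^c). \tag{3.4}$$

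**Theorem 3.2.** *Assume* (I1) *and* (I2), *and let $\tau$ be a type with $h\ge1$ that has a majorant. If $h=1$, then $D_\tau\succeq0$. If $h\ge2$, then $D_\tau\succeq0$ provided that*
$$b_{l+w(I)}\le\frac{a\,lm}{2h+1}+e(l,I) \tag{3.5}$$
*for $l,m\ge1$ and every union of blocks $I\ne\emptyset,P$. This condition holds whenever $a\ge5\max_n b_n$.*

*Proof.* The hypotheses give $0\le b_1\le2b$ and $a\ge10b$.

Let $h=1$, and write $q=\sum c_p\chi_p+\sum\gamma_\nu f_{d^\nu,k_\nu}$. Here $d^\nu_P=0$, so $\sum c_p=q(P)\ge b_{g-1}=b_1$. By (1.2),
$$D_\tau=\big(a-12b+q(P)\big)\lambda+\sum\gamma_\nu\theta_{d^\nu,k_\nu}+\delta(q-f_\tau)\succeq0.$$

Let $h\ge2$, and put $\kappa=\sum\gamma_\nu k_\nu^2$. Then
$$D_\tau=\sum\gamma_\nu\theta_{d^\nu,k_\nu}+(a+12\kappa)\mu_h+\Big(\frac{(a+12\kappa)h}{8h+4}-b-\kappa\Big)\delta_{irr}+\delta\Big(\frac{a\,lm}{2h+1}+e-f_\tau\Big).$$
The coefficient of $\delta_{irr}$ is non-negative, since $h/(8h+4)\ge1/10$. In the last term, the $\psi_p$ cancel and the coefficients with $lm=0$ are non-negative, because $q$ is a majorant.

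Suppose $l,m\ge1$. If $I$ is not a union of blocks, then $f_\tau(l,I)=b\le a/5$. If $I=\emptyset$, then
$$b_l\le\frac{4lb}{l+1}\le\frac{10lb}{2l+3}\le\frac{a\,lm}{2h+1},$$
and the case $I=P$ is symmetric. The remaining coefficients are non-negative by (3.5). ∎

With three nodes, the test families already supply (3.5).

**Corollary 3.3.** *Assume* (I1) *and* (I3). *If $h\ge1$ and $\tau$ has an adapted majorant, then $D_\tau\succeq0$.*

*Proof.* Condition (I3) contains (I2), so $b_n\le4b$ and $a\ge10b$. Take $i=1$ and $j=n$ or $g-n$ in (I3). The first inequality, and the sum of the two, give
$$2b_n\le4b+b_{n\pm1},\qquad 5b_n\le12b-b_1+2b_{n\pm1}\le a+2b_{n\pm1}\qquad(1\le n\le g-1). \tag{3.6}$$

Put $n=l+w(I)$. By (3.4), it suffices to show
$$b_n\le\frac{a\,lm}{2h+1}+\rho_m b_{n-l}+\rho_l b_{n+m}.$$
By symmetry assume $l\le m$.

- If $l\ge2$, the first term is at least $40b/9\ge b_n$.
- If $l=1<m$, then $\rho_m\ge10/21>2/5$, and (3.6) applies.
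- If $l=m=1$, then $\rho_1=3/10$. Averaging the two signs in (3.6) gives $b_n\le(a+b_{n-1}+b_{n+1})/5$. ∎

We now construct majorants when the linear one is unavailable.

**Lemma 3.4.** *Assume* (I1) *and* (I2), *and let $h\ge1$. Then $\tau$ has an adapted majorant in the following cases.*

1. *$\tau$ has a block $\{1,2\}$ of weight $w$ and at most one other block, which is a tail or a loop; and* (I3) *holds for $(i,j)=(h,w)$.*
2. *The only block of $\tau$ is a triple.*

*Proof.* (1) Put $x=b_{h+w}$, $y=b_w$ and $z=b_h$. We first find $\alpha,\beta,\gamma\ge0$ with
$$\beta+\gamma=x,\qquad\alpha+\beta\ge y,\qquad\alpha+\gamma\ge z,\qquad(h+1)\alpha+h\beta\le4hb.$$
If $z-x\ge y$, take $(\alpha,\beta,\gamma)=(z-x,0,x)$ and use (I2). Otherwise take
$$\alpha=\max\Big\{0,\ y-x,\ \frac{y+z-x}2\Big\}\le y,\qquad\beta=y-\alpha,\qquad\gamma=x-\beta.$$
The first three conditions are immediate, and the last reads $\alpha+hy\le4hb$. For the three possible values of $\alpha$, this is $y\le4b$ and the two inequalities of (I3), respectively.

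Put $\zeta=b-\big((h+1)\alpha+h\beta\big)/(4h)\ge0$ and
$$q^{(3)}=\alpha\,q_{12}+\frac\beta4(\chi_1+\chi_2-2\chi_3)^2+\gamma\,\chi_3+\zeta(\chi_1-\chi_2)^2.$$
This function is symmetric in $1,2$, and has the following values.

| $I$ | $\{1\}$ | $\{3\}$ | $\{1,3\}$ | $\{1,2\}$ | $\{1,2,3\}$ |
|---|---|---|---|---|---|
| $q^{(3)}(I)$ | $b$ | $x$ | $b+\gamma$ | $\alpha+\beta$ | $\alpha+\gamma$ |

If the other block is a tail $\{3\}$, this is an adapted majorant. If there is no other block, then $x=\beta=\gamma=0$ and the same formula works.

If the other block is a loop $\{3,4\}$, then $x=b_1\le2b$. Define $q^{(4)}$ with $4$ in place of $3$, and put
$$q=\tfrac12\big(q^{(3)}+q^{(4)}\big)+(b-x/2)(\chi_3-\chi_4)^2.$$
On sets that do not separate $3$ from $4$, the values are those of the table, with $3$ replaced by the loop. For every $J\subseteq\{1,2\}$ the table gives $q^{(3)}(J)+q^{(3)}(J\cup\{3\})\ge x$, with equality for $J=\emptyset$. Hence $q\ge b$ on the remaining sets, and $q(3)=q(4)=b$.

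(2) Take
$$q=\frac{b_h}3(q_{12}+q_{13}+q_{23})+\Big(b-\frac{(h+1)b_h}{6h}\Big)(\chi_1+\chi_2+\chi_3).$$
Its coefficients are non-negative by (I2). It is increasing in $I$, equals $b$ on singletons, and satisfies $q(P)\ge b_h$. ∎

**Lemma 3.5.** *Let $i+j+h=g$, with $h\ge2$ and $b_h>b_i+b_j$. Suppose that $(b_i,b_j,b_h)$ has $u>0$ and $uv\ge h^2$. Then $\tau(i,j;h)$ has a majorant. If* (I1) *and* (I4) *hold, so does the type of genus $h-1$ with the same tails and one loop.*

*Proof.* With $c$ as in (0.1), put
$$\eta=\frac hu,\qquad d=(1,\eta),\qquad k=\frac{1+\eta}{2h-2},\qquad \gamma=\frac c{2\eta}.$$
Then
$$\gamma f_{d,k}(1)=\frac{c(u+1)}{2h-2}=b_i,\qquad \gamma f_{d,k}(2)=\frac{c(h^2/u+1)}{2h-2}\le b_j.$$
Choose $\gamma'\ge0$ so that $q=\gamma f_{d,k}+\gamma'\chi_2$ has $q(2)=b_j$. Then $q(\{1,2\})=b_i+b_j+2\gamma\eta=b_h$.

For the type with a loop $\{3,4\}$, put $d'=(1,\eta,-k,-k)$. Its entries sum to $k(2h-4)$, so
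$$q'=\gamma f_{d',k}+\gamma'\chi_2+(b+\gamma k^2)(\chi_3+\chi_4)$$
lies in $Q_{h-1}$. It agrees with $q$ on subsets of $\{1,2\}$, and $q'(3)=q'(4)=b$. Since $f_{d',k}\ge-k^2$, it is at least $b$ on sets containing one point of the loop, and at least $2b$ on sets containing both. ∎

The last lemma treats genus zero, as in [GKM].

**Lemma 3.6.** *Let $h=0$, and let $1,2$ lie in the same block. If* (3.2) *holds for all $I\subseteq P\setminus\{1,2\}$, then $D_\tau\succeq0$.*

*Proof.* Put $c_{pp'}=(\chi_p-\chi_{p'})^2$ and
$$q=b\,c_{12}+\frac12\sum_{p\ne1,2}f_\tau(p)\,(c_{1p}+c_{2p}-c_{12}).$$
Then $q(I)=b$ if $I$ separates $1$ from $2$, and $q(I)=\sum_{p\in I}f_\tau(p)$ if $I$ contains neither. By (1.1), $D_\tau=\delta(q-f_\tau)$, which is an effective sum of boundary classes. ∎

## 4. The proof of the main result

**Lemma 4.1.** *Assume* (I1) *and* (I4). *Let $\tau$ be a type other than a flag, such that* (3.2) *holds whenever $I$ consists of tails. Then $D_\tau\succeq0$.*

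*Proof.* If $I$ contains exactly one point that is not a tail, then $f_\tau(I)=b$. If it contains at least two, the right side of (3.2) is at least $2b$. So (3.2) holds for all $I$. For $h=0$ use Lemma 3.6. For $h\ge1$ use Theorem 3.2 with the linear majorant, noting that (I2) holds and $a\ge10b\ge5b_n$ for all $n$. ∎

**Proof of Theorem A.** The inequalities are necessary by Proposition 2.1. For sufficiency we apply Lemma 1.1.

**(1)** The types with $t(\tau)\le2$ and $s(\tau)\le1$ have one of the following lists of blocks: none; a tail; a loop; two loops; a pair; a loop and a tail. If $h=0$, then $|P|=3$ and there is nothing to prove. Let $h\ge1$.

The first four have the linear majorant, since $b_1\le2b$ and $b_2\le4b$. The last two have adapted majorants by Lemma 3.4(1). For a pair, the required case of (I3) is (I2). For a loop and a tail, it follows from $b_1\le2b$ and $b_h\le2hb$.

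It remains to check (3.5). Up to complement, $I$ is a loop, so the left side is $b_{l+1}$. If $m\ge2$, use $b_2\le8b/3\le2a/7$ when $l=1$, and $b_{l+1}\le4b\le4a/9$ when $l\ge2$.

If $m=1$, the left side is $b_h$, and (3.4) gives $e(l,I)\ge\rho_1q(P)\ge\rho_1b_h$. We conclude by
$$(1-\rho_1)b_h\le\frac{4(2h+3)(h-1)\,b}{(h+1)(2h+1)}\le\frac{10(h-1)\,b}{2h+1}\le\frac{a\,lm}{2h+1}.$$

**(2)** Let $t(\tau)\le3$, and suppose either that $s(\tau)\le1$ or that (S) holds.

First suppose that all blocks are loops or tails. We check (3.2). It is clear if $I$ is not a union of blocks, or consists of tails. If $I$ contains two loops, it follows from $b_n\le4b$. If $I$ consists of one loop and tails of total weight $w\ge0$, it follows from $b_{w+1}\le2b+b_w/2$, given by (3.6). Now apply Corollary 3.3 if $h\ge1$. If $h=0$, either $|P|=3$, or there is a loop and Lemma 3.6 applies.

Otherwise $\tau$ has a single triple, or a pair together with at most one tail or loop. For $h\ge1$, apply Lemma 3.4 and Corollary 3.3. For $h=0$, the only case with $|P|>3$ is a pair and a loop. Lemma 3.6 covers it, since $b_1\le2b$.

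**(3), (4)** Lemma 4.1 covers all types except flags, and no flags occur in (3). A flag with $r$ tails has $t(\tau)=s(\tau)=r$. The restriction of its class to a boundary stratum of $\bar M_{0,r}$ is a sum of pull-backs of classes of flags with fewer tails. Hence all flags with $r\le s$ satisfy $D_\tau\succeq0$ if and only if all these $D_\tau$ are nef. This gives both directions of the flag condition. ∎

**Proof of Corollary D.** (1) By [GKM, Theorem 2.1], $D$ is F-nef exactly when (I1), (I4), (S) hold and all flags with four tails have non-negative degree. Its flag pull-backs are then F-nef. The F-conjecture for $\bar M_{0,t}$ implies it for $\bar M_{0,r}$, $r\le t$, by pull-back under forgetful maps. So Theorem A(4) gives one implication. The conjecture for $t\le8$ is [KM] and the computer-assisted [FM, Theorem 1.3].

Conversely, let $A$ be F-nef on $\bar M_{0,t}$. By [FM, Theorem 4.2], $A$ is the pull-back, under a map attaching fixed rational curves, of a symmetric F-nef class on some $\bar M_{0,g}$. Write this class as $-\delta(f)$ with $f(I)=b_{|I|}$.

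By (1.1) we may add to $b_i$ a large multiple of $i(g-i)$, so that $b_i\ge0$ and (S) holds. Choosing $b$ and then $a$ large gives an F-nef class $D$ on $\bar M_g$ having $A$ as a flag pull-back. If $D\in N_t$, then $A$ is nef.

(2) The case $t=0$ is trivial, and $t=1$ is [M2, Corollary D]. By degenerating the attached curves, a type $\tau$ can be realized with any number of nodes from $t(\tau)$ to $3g-3-\dim\bar M_{h,P}$.

For $t\ge4$, this applies to all one-dimensional types and to all flags with $r\le\min\{t,g\}$. So $D$ is F-nef and satisfies the flag condition of Theorem A(4).

For $t=2,3$, the only types with $t(\tau)\le t$ that may be missed have no block, one or two loops, or a single tail of weight $1$. By Theorem A(1), it suffices to prove (I1) and (I2). The proof of Proposition 2.1 gives all of these except $b_1\ge0$ and (I2) for $i=g-1$.

Moving one point in $\tau(1,1;g-2)$ gives $(2g-4)b_1\ge b_2$. As $b_2\ge0$ for $g\ge4$ and $b_2=b_1$ for $g=3$, we get $b_1\ge0$. The remaining inequality then follows from $b_1\le2b$. ∎

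## 5. The three remaining cones

### 5.1. Two nodes

By Lemma 1.1 and Theorem A(1), $D\in N_2$ if and only if (I1), (I2) hold and $D_{\tau(i,j;h)}\succeq0$ for all $i,j,h$.

**Proof of Theorem B.** (1) Let $\Sigma$ be the closed convex cone in the statement. It contains the image of $N_2$ by Lemma 2.2. The point $\mathbf 1=(1,\dots,1)$ is interior to $\Sigma$, so rational interior points are dense. Each has the form $\sigma+\varepsilon\mathbf 1$ with $\sigma\in\Sigma$ and $\varepsilon>0$. We show that such a point defines an element of $N_2$ for $a\gg0$.

Condition (I1) holds for large $a$. For $h=1$, Lemma 2.2 shows that $\tau(i,j;1)$ has the linear majorant, and Theorem 3.2 applies.

Let $h\ge2$ and $\tau=\tau(i,j;h)$. Let $V\subset\bar M_{h,2}$ be the inverse image of $M_h$. The fibres of the projective morphism $V\to M_h$ are finite quotients of the surfaces $C\times C$. On each such surface, $\sigma$ gives a nef class and $\mathbf 1$ gives the ample class $K_1+K_2+\Delta$. So $D_\tau|_V$ is relatively ample.

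Since $\lambda$ is ample on $M_h$ [CH], the class $D_\tau+a'\lambda$ is ample on $V$ for some $a'$. A multiple of it is therefore generated on $V$ by finitely many sections. These have poles of bounded order along the complement of $V$. Hence $D_\tau+a'\lambda+Z\succeq0$ for some divisor $Z$ supported on that complement.

Every component of the complement has a negative coefficient in (3.1), so $a''\lambda-Z\succeq0$ for $a''\gg0$. Adding the two classes proves the claim.

(2) Combine Lemma 2.2, Lemma 3.5 and Theorem 3.2. When $b_h\le b_i+b_j$, use the linear majorant.

(3) Necessity follows from Lemma 2.2. The types with $h=1$ have the linear majorant. Three types remain, and in each the left side of (3.5) is $b_2\le8b/3$.

For $\tau(1,2;2)$, where $g=5$, use the linear majorant. By (3.3), the right side of (3.5) is
$$\frac a5+\frac3{10}(b_1+b_2)\ge2b+\frac3{10}b_2\ge b_2.$$

For $\tau(1,1;h)$, use
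$$q=b_h\,q_{12}+\Big(b_1-\frac{(h+1)b_h}{4h}\Big)(\chi_1+\chi_2),$$
whose coefficients are non-negative by hypothesis. If $h=3$, then $b_2\le2a/7$. If $h=2$, then (3.3) gives $e(1,\{1\})=3b_1/5-b_2/20$. Both $b$ and $b_1$ are at least $3b_2/8$, so
$$\frac a5+e(1,\{1\})\ge\frac{12b+2b_1}5-\frac{b_2}{20}\ge b_2.\qquad∎$$

### 5.2. Failure of polyhedrality

**Proof of Theorem C.** (1) Choose a proper divisor $r$ of $g$ and an integer $n$ with $2\le n<r$ and $2n\ne r$. For $g=8$ take $(r,n)=(4,3)$. Otherwise take $n=2$, and let $r$ be an odd prime factor of $g$, or $8$ if there is none.

For small $x,c\ge0$, define $D(x,c)$ by $a=12$, $b=1$ and, for $1\le i\le g-1$,
$$b_i=\begin{cases}x&\text{if }r\mid i,\\ 1+x+c&\text{if }i\in\{n,g-n\},\\ 1&\text{otherwise.}\end{cases}$$
Conditions (I1) and (I4) hold.

Suppose $i+j+h=g$ and $b_h>b_i+b_j$. If $r$ divides two of the indices, it divides all three. It follows that, up to exchanging $i$ and $j$,
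$$(b_i,b_j,b_h)=(x,1,1+x+c),\qquad h\in\{n,g-n\}.$$
In particular $h\ge n$. The triple $(i,j,h)=(g-r,r-n,n)$ does have these coefficients.

Fix a rational number $\kappa$ with $0<\kappa<2n-2$, and put $c=\kappa x$. For each triple above, $u=(2h-2)/\kappa-1$ is a positive constant, while $v\to\infty$ as $x\to0$. So $uv\ge h^2$ for small $x>0$.

A type with $t(\tau)\le3$ and $s(\tau)\le2$ that is not covered by Lemma 4.1 consists of two such tails and at most one loop. It is covered by Lemma 3.5 and Theorem 3.2. Hence $D(x,\kappa x)\in N_{3,2}$ for all small $x\ge0$.

Suppose $N_{3,2}\subseteq\Pi\subseteq N_2$ with $\Pi$ polyhedral. Near the origin, the set of $(x,c)$ with $D(x,c)\in\Pi$ coincides with a closed polyhedral cone. This cone contains the rays of all rational slopes $0<\kappa<2n-2$, hence also the ray of slope $2n-2$.

So $D(x,(2n-2)x)\in N_2$ for small $x>0$. But then $u=0$ for the triple $(g-r,r-n,n)$, contradicting Lemma 2.2.

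(2) Put $i=[g/2]-2\ge3$ and $j=g-2-i\in\{i+2,i+3\}$. Let $(x,y,z)$ be a rational point close to $(1,1,5/2)$, with $x,y\ge1$. Define $D$ by $a=24$, $b=2$,
$$b_i=b_{j+2}=x,\qquad b_j=b_{i+2}=y,\qquad b_2=b_{g-2}=z,$$
and $b_n=2$ for all other $1\le n\le g-1$. Then (I1) and (I4) hold, and $b_1=b_{i+1}=b_{j+1}=2$. We claim that
$$D\in N_3\iff z\le x+y+\frac{xy}{x+y}. \tag{5.1}$$
The bounding function is not linear on any open set, so the claim proves the assertion.

The inequality $b_{w+w'}\le b_w+b_{w'}$ can fail only if $w+w'=g-2$ and $w,w'\in\{i,i+2,j,j+2\}$. This forces $\{w,w'\}=\{i,j\}$. Also, the sum of any three of $b_1,\dots,b_{g-1}$ is at least $3>z$.

Thus Lemma 4.1 covers all types with $t(\tau)\le3$, except for flags with three tails, which are points, and the following:

- $\tau(i,j;2)$;
- the type of genus $1$ with tails of weights $i,j$ and a loop;
- the type $\tau^*$ of genus $1$ with tails of weights $i,j,1$.

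The first two are covered by Lemma 3.5 and Theorem 3.2, because $u$ and $v$ are close to $3$.

For $\tau^*$, the coefficients in (1.3) of $\delta_{0,\{1,2\}}$, $\delta_{0,\{1,3\}}$, $\delta_{0,\{2,3\}}$ are $x+y-z$, $x$, $y$. On an elliptic curve, take the family $(M\xi+\xi_1,\,-N\xi,\,0)$, where $M,N$ are positive integers and $N\xi_1\ne0$. The three points never coincide simultaneously, so the degree is
$$(x+y-z)(M+N)^2+xM^2+yN^2.$$
Taking $M:N=y:x$ proves necessity in (5.1).

Conversely, put $d=(x,y,-x-y)$ and
$$q(I)=\frac{d_I^2}{2(x+y)}+\sum_{p\in I}c_p,$$
where the $c_p$ are chosen so that $q(1)=x$, $q(2)=y$ and $q(3)=2$. The vector $(c_1,c_2,c_3)$ is close to $(3/4,3/4,1)$. Hence $q\in Q_1$ and $q(P)>2=b_1$. Moreover
$$q(\{1,3\})=q(\{2,3\})=2,\qquad q(\{1,2\})=x+y+\frac{xy}{x+y}.$$
So $q$ is a majorant whenever the inequality in (5.1) holds, and Theorem 3.2 applies. ∎

**Example 5.1.** For $g=4$ the results give the entire tower beyond Moriwaki's $N_1$. Moving one point on an elliptic curve with three tails of weight $1$ shows that $N_3$ satisfies $b_2\le2b_1$, hence (S). So Theorem A(2) determines $N_3$.

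Each cone below is defined by $a\ge12b-b_1$, $0\le b_1\le2b$, $b_2\ge0$ and the two listed bounds.

| cone | first bound | second bound |
|---|---|---|
| $N_2$ | $b_2\le\frac83b$ | $b_2\le\frac83b_1$ |
| $N_3$ | $b_2\le\frac83b$ | $b_2\le2b_1$ |
| $N_4=\operatorname{Nef}(\bar M_4)$ | $b_2\le2b$ | $b_2\le\frac43b_1$ |

## References

[Al] V. Alexeev, *The F-conjecture is false*, arXiv:2612.44920.

[AC] E. Arbarello and M. Cornalba, *Calculating cohomology groups of moduli spaces of curves via algebraic geometry*, Publ. Math. IHÉS 88 (1998), 97–127.

[CC] D. Chen and I. Coskun, *Extremal effective divisors on $\bar M_{1,n}$*, Math. Ann. 359 (2014), 891–908.

[CH] M. Cornalba and J. Harris, *Divisor classes associated to families of stable varieties, with applications to the moduli space of curves*, Ann. Sci. École Norm. Sup. 21 (1988), 455–475.

[FM] M. Fedorchuk and A. Mellit, *Symmetric and non-symmetric F-conjectures are equivalent*, arXiv:2507.12434.

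[FuM] M. Fulger and T. Murayama, *New constructions of nef classes on self-products of curves*, arXiv:2101.09827.

[GKM] A. Gibney, S. Keel and I. Morrison, *Towards the ample cone of $\bar M_{g,n}$*, J. Amer. Math. Soc. 15 (2002), 273–294.

[Ha] R. Hain, *Normal functions and the geometry of moduli spaces of curves*, Handbook of Moduli I, 2013; arXiv:1102.4031.

[KM] S. Keel and J. McKernan, *Contractible extremal rays on $\bar M_{0,n}$*, Handbook of Moduli II, 2013; arXiv:alg-geom/9607009.

[M1] A. Moriwaki, *Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves*, J. Amer. Math. Soc. 11 (1998), 569–600.

[M2] A. Moriwaki, *Nef divisors in codimension one on the moduli space of stable curves*, arXiv:math/0005012.

[Ra] A. Rabindranath, *Some surfaces with non-polyhedral nef cones*, Proc. Amer. Math. Soc. 147 (2019), 15–20.

[Vo] P. Vojta, *Mordell's conjecture over function fields*, Invent. Math. 98 (1989), 115–138.
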